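\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Exp}{\mathrm{Exp}\,}
\begin{document}
\begin{center}
\Large{Singularities of Lagrangian Mean Curvature Flows\\ Constructed from Moment Maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Konno constructed Lagrangian mean curvature flows from a special Lagrangian submanifold and an abelian group acting perpendicularly to it. We prove that every finite-time singularity of a compact flow of this kind is of type I, even when the special Lagrangian submanifold is itself singular at the limit point. If the submanifold is a closed subset and the group is compact, the flow continues for all time as a Brakke flow without mass loss, and each of its local branches is self-similar in suitable coordinates. These results hold in all dimensions, for non-abelian groups with arbitrary stabilizers, and in all K\"ahler-Einstein manifolds. For torus actions on Calabi-Yau manifolds we also obtain Brakke flows from singular special Lagrangian currents.
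\end{abstract}

\section{Introduction}
The mean curvature flow is expected to deform suitable Lagrangian submanifolds of a Calabi-Yau manifold into special Lagrangian ones \cite{TY,J2}. The flow often becomes singular. One then asks how fast the curvature grows, what the blow-up limit is, and whether the flow can be continued. A singularity at time $T$ is of type I if the second fundamental form satisfies $|A|^2\le C/(T-t)$, and in this case the blow-up limits are self-shrinkers \cite{H}.

Many explicit flows come from Joyce's method of perpendicular symmetries \cite[Section 9]{J1}. For linear circle actions on $\CC^n$, Lee and Wang \cite{LW1,LW2} found self-shrinkers and self-expanders which fit together into Brakke flows without mass loss. Yamamoto \cite{Y} gave a toric version of their examples. Konno \cite{K} then showed the following. If an abelian group acts on a Calabi-Yau manifold, locally freely along a special Lagrangian submanifold $L$ and perpendicularly to it, then the orbits of the level sets in $L$ of the moment map move by mean curvature, as long as a certain ordinary differential equation can be solved. Ochiai \cite{O1,O2} extended the method to non-abelian groups with constant isotropy and to a weaker form of perpendicularity.

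These general constructions stop when the stabilizer jumps, which is where singularities form. Konno examined this situation for circle actions with isolated fixed points on ALE spaces of type $A_n$. He found the blow-up limits, proved the type I bound on balls of radius comparable to $\sqrt{T-t}$, and indicated that the argument of Lee and Wang gives a Brakke flow. Later work on singularities of symmetric flows \cite{LO,MW,LaW} treats almost calibrated flows of cohomogeneity one, for groups preserving the holomorphic volume form; see also \cite{FKW} for convergence in K\"ahler-Einstein manifolds. For such groups Konno's flows are static, so these results concern a different class of singularities.

In this paper we describe the singularities of Konno's construction in general. The following is a summary of Theorems \ref{smooth}, \ref{global} and \ref{typeI}. A point is called regular if its infinitesimal stabilizer acts trivially on the symplectic slice, for instance if the action is locally free there.

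\begin{theorem}\label{main}
Let $M$ be a K\"ahler-Einstein manifold with $\mathrm{Ric}=\lambda g$, and $L$ a minimal Lagrangian submanifold. Let a connected Lie group $G$ act on $M$ by holomorphic isometries with a moment map $\mu$. Suppose that $\fg$ is spanned by vector fields each of which is tangent to $L$ or perpendicular to $L$.

Then there is a $G$-invariant $a\in\fg^*$ with the following property. Fix any $G$-invariant $c_0\in\fg^*$, let $c_t$ solve $\dot c_t=\lambda c_t-a$, and set $N_t=(L\cap\mu^{-1}(c_t))G$.
\\
$(1)$ At regular points, $\{N_t\}$ is a Lagrangian mean curvature flow.
\\
$(2)$ If a compact component of this flow is defined for $0\le t<T<\infty$ and stays in a compact subset of $M$, then $|A|^2\le C/(T-t)$ on it.
\\
$(3)$ If $L$ is a closed subset and $G$ is compact, then $\{N_t\}_{t\in\R}$ is a Lagrangian Brakke flow without mass loss.
\\
$(4)$ In the situation of $(3)$, the flow is a finite union of branches near each point of space-time. In suitable real analytic coordinates, each branch is the product of a plane and the self-similar flow given by the slice representation. In particular, each branch has a unique blow-up limit.
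\end{theorem}

Part (1) is a mild extension of the results of Konno and Ochiai. The main results are (2)--(4). They require no condition on the dimension, the cohomogeneity, the stabilizers or the genericity of $c_0$. In (2) nothing is assumed about $L$ at the limit points, so it applies to the compact flows of \cite[Theorem 2.3]{K} even when $L$ does not extend smoothly. The rate in (2) is optimal. Examples show that compactness of the flow in (2) and closedness of $L$ in (3) cannot be dropped.

For torus actions on Calabi-Yau manifolds we also prove a version of (3) in which $L$ is any special Lagrangian current without boundary, and perpendicularity is required only in Ochiai's weaker sense (Theorem \ref{current}). We do not know whether (2) holds under that weaker condition. We also make no claim that the blow-up limit is unique when $L$ is singular.

The normal form used for (4) is a variant of that of Marle and Guillemin-Sternberg \cite{Ma,GS}. Versions with an involution appear in \cite{OS,KO}, and Lambert and Wood \cite{LaW} also use symplectic slices to study singularities. For tori, our local models are the Hamiltonian minimal submanifolds of Mironov \cite{Mi}. The relation between mean curvature and moment maps in K\"ahler-Einstein manifolds goes back to Pacini's study of Lagrangian orbits \cite{P}. The main new point in the proof of (2) is that the minimum over each time slice of $(1+|A_L|^2)^{-1}$, where $A_L$ is the second fundamental form of $L$, is an almost concave function of time.

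The paper is organized as follows. Section 2 gives the normal form and the smooth flows. In Section 3 we continue the flows through their singularities. Section 4 proves the type I estimate, and Section 5 contains examples.

\section{Constructions of the flows}
Let $(M,I,\omega)$ be a connected K\"ahler manifold of complex dimension $n$, with $\omega(u,v)=g(Iu,v)$ and $\mathrm{Ric}=\lambda g$. A connected Lie group $G$ acts on $M$ from the right, preserving $I$ and $\omega$. We write $\xi^\#$ for the vector field generated by $\xi\in\fg$, and assume that $\xi\mapsto\xi^\#$ is injective. Let $\mu\colon M\to\fg^*$ be an equivariant moment map, so that $\mu_\xi=\langle\mu,\xi\rangle$ satisfies $d\mu_\xi=-i(\xi^\#)\omega$. We put
$$Z_\xi=\mathrm{grad}\,\mu_\xi=-I\xi^\#,\qquad B_\xi=\nabla Z_\xi .$$
An element of $\fg^*$ is {\it central} if the coadjoint action fixes it. For a Lagrangian submanifold $N$ we use the symmetric tensor $\alpha_N(u,v,w)=g(\nabla_uv,Iw)$, whose norm is that of the second fundamental form.

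\begin{definition}
{\rm For a Lagrangian submanifold $L$, let $\fk$ and $\fp$ be the sets of $\xi\in\fg$ such that $\xi^\#$ is tangent, respectively perpendicular, to $L$ at every point of $L$. We call $L$} adapted {\rm if $\fg=\fk+\fp$.}
\end{definition}

A holomorphic vector field vanishing on $L$ is zero, so $\fk\cap\fp=0$. Since $\xi\in\fp$ means that $I\xi^\#$ is tangent to $L$, we have $[\fk,\fk]\subset\fk$, $[\fk,\fp]\subset\fp$ and $[\fp,\fp]\subset\fk$. Hence $L$ is adapted to the group generated by any collection of perpendicular symmetries, whether or not they commute. The setting of \cite{K} is $\fg=\fp$.

Except in Subsection \ref{sec-current}, $L$ is an adapted minimal Lagrangian submanifold, not necessarily closed, and $V_c=L\cap\mu^{-1}(c)$. The metric and $L$ are real analytic \cite{DK,Mo}.

\begin{lemma}\label{basic}
$(1)$ $B_\xi$ is symmetric and commutes with $I$, and $|\nabla B_\xi|\le C|Z_\xi|$ on compact sets. There is a central $a\in\fg^*$ with $\mathrm{tr}_\CC B_\xi=\langle a-\lambda\mu,\xi\rangle$.
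\\
$(2)$ If $\xi^\#$ is tangent to a Lagrangian submanifold $N$ with mean curvature vector $\cH$, then
$$\alpha_N(\xi^\#,u,v)=g(B_\xi u,v),\qquad g(\cH,I\xi^\#)=\langle a-\lambda\mu,\xi\rangle .$$
In particular, $a-\lambda\mu(p)$ vanishes on $\fk$ for $p\in L$.
\\
$(3)$ If $\xi\in\fp$, then $\alpha_L(Z_\xi,\cdot,\cdot)=0$ and $B_\xi(TL)\subset TL$.
\end{lemma}
{\it Proof.}
(1) The Hessian $B_\xi$ is symmetric and $IB_\xi=\nabla\xi^\#$ is skew, so $B_\xi$ commutes with $I$. The identity $\nabla_u(\nabla\xi^\#)=R(u,\xi^\#)$ for Killing fields gives the bound, and its contraction gives $\mathrm{div}B_\xi=-\lambda\,d\mu_\xi$. Bochner's formula reads $\mathrm{div}B_\xi=d\Delta\mu_\xi+\lambda\,d\mu_\xi$. Thus $\frac12\Delta\mu+\lambda\mu$ is a constant $a$, which is central by equivariance.
\\
(2) We have $g(\nabla_u\xi^\#,Iv)=g(B_\xi u,v)$. Now take the trace over $TN$.
\\
(3) For $u,v\in TL$ we have $\alpha_L(u,Z_\xi,v)=g(B_\xi u,Iv)$. The left side is symmetric in $u,v$ and the right side is skew, so both vanish. \hfill$\Box$

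\medskip
If $M$ has a parallel holomorphic volume form $\Omega$, then $\mathcal L_{\xi^\#}\Omega=\sqrt{-1}\langle a,\xi\rangle\Omega$. So $a$ is the element $a_H$ of \cite{K}.

Suppose that $c=\mu(p)$ is central. The orbit of $p$ is then isotropic, and there is an orthogonal decomposition
$$T_pM=\fg^\#_p\oplus I\fg^\#_p\oplus W .$$
Let $S$ be the identity component of the stabilizer of $p$, with Lie algebra $\fs$. It acts unitarily on the {\it slice} $W=W_p$, with moment map $\langle\mu_W(w),\xi\rangle=\frac12g(B_\xi w,w)$. For $\xi\in\fs$ the map $IB_\xi$ preserves $\fg^\#_p$, so $g(B_\xi u,u)=0$ for $u\in\fg^\#_p$. Therefore
\begin{equation}\label{trace}
\mathrm{tr}_\CC(B_\xi|_W)=\langle a-\lambda c,\xi\rangle\qquad\text{for }\xi\in\fs .
\end{equation}

\begin{definition}
{\rm A point $p$ with central $\mu(p)$ is} regular {\rm if $\fs$ acts trivially on $W$.}
\end{definition}

In what follows, subsets of $\fm\times\fm^*\times W$ are understood to be intersected with a product of small $S$-invariant balls.

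\begin{proposition}\label{chart}
Let $c=\mu(p)$ be central. There are an $S$-invariant complement $\fm$ of $\fs$ in $\fg$ and an $S$-equivariant real analytic map $\psi$ such that
$$\Psi(\zeta,\nu,w)=\psi(\nu,w)\,\Exp\zeta,\qquad(\zeta,\nu,w)\in\fm\times\fm^*\times W,$$
is a chart centered at $p$. Its differential at $0$ maps $\fm$ to $\fg^\#_p$ and $\fm^*$ to $I\fg^\#_p$, and is the identity on $W$. The chart can be chosen to satisfy $(1)$. If $p\in L$, it can instead be chosen to satisfy $(2)$.
\\
$(1)$ For every central $e$,
$$\Psi^{-1}(\mu^{-1}(c+e))=\fm\times\{e|_\fm\}\times\mu_W^{-1}(e|_\fs).$$
$(2)$ The subspace $W_\R=W\cap T_pL$ is Lagrangian in $W$ and adapted to $S$. For every central $e$ vanishing on $\fk$,
$$\Psi^{-1}(V_{c+e})=(\fm\cap\fk)\times\{e|_\fm\}\times\big(W_\R\cap\mu_W^{-1}(e|_\fs)\big).$$
\end{proposition}
{\it Proof.} We subtract $c$ from $\mu$, so that $\mu(p)=0$.
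\\
(1) Let $\Gamma$ be the closure of the image of $S$ in $O(T_pM)$. Through $\exp_p$, this compact group acts on a small ball by holomorphic isometries. It preserves the finite dimensional space of vector fields $\fg^\#$, so it acts on $\fg$, and $\mu$ is $\Gamma$-equivariant. Choose $\fm$ to be $\Gamma$-invariant. On $\Sigma=\exp_p(I\fg^\#_p\oplus W)$ the map
$$x\mapsto\big(\mu(x)|_\fm,\ \mathrm{pr}_W\exp_p^{-1}x\big)\in\fm^*\times W$$
is an equivariant local diffeomorphism at $p$. Let $\psi_0$ be its inverse and put $\omega_\nu=\psi_0(\nu,\cdot)^*\omega$. At $(\nu,w)=(0,0)$ this form equals the constant form $\omega_W$.

Apply Moser's method to the segment from $\omega_W$ to $\omega_\nu$, using the radial primitive of $\omega_\nu-\omega_W$. We obtain local diffeomorphisms $f_\nu$ with $f_\nu^*\omega_\nu=\omega_W$, $f_\nu(0)=0$ and $(df_0)_0=\mathrm{id}$. The construction is analytic and $\Gamma$-equivariant in $(\nu,w)$. Set $\psi(\nu,w)=\psi_0(\nu,f_\nu(w))$, so that $\mu(\psi(\nu,w))|_\fm=\nu$.

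If $S$ fixes $\nu$, then $\psi(\nu,\cdot)$ is symplectic and $S$-equivariant. Hence $\mu(\psi(\nu,w))|_\fs-\mu_W(w)$ does not depend on $w$. It vanishes at $w=0$, because $\mu|_\fs$ is constant along the path of $S$-fixed points $\psi(y\nu,0)$, $0\le y\le1$. If $e$ is central, then $S$ fixes $e|_\fm$ and $G$ preserves $\mu^{-1}(e)$. This proves (1).
\\
(2) Since $L$ is analytic and totally real, near $p$ it is the fixed set of an anti-holomorphic involution $\sigma$. Along $L$, the differential $\sigma_*$ is the orthogonal reflection in $TL$. Let $\vartheta$ be $1$ on $\fk$ and $-1$ on $\fp$. The holomorphic fields $\sigma_*\xi^\#$ and $(\vartheta\xi)^\#$ agree along $L$, so they are equal. In particular $\vartheta$ preserves $\fs$ and $\sigma_{*p}$ preserves $W$, which gives the first assertion.

The involution need not be an isometry, so we put
$$g'=\tfrac12(g+\sigma^*g),\qquad\omega'=\tfrac12(\omega-\sigma^*\omega),\qquad\mu'_\xi=\tfrac12(\mu_\xi-\mu_{\vartheta\xi}\circ\sigma).$$
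This is a $\fg$-invariant K\"ahler structure near $p$, with $d\mu'_\xi=-i(\xi^\#)\omega'$. Along $L$ we have $g'=g$. We also have $\mu'=\mu$ there, since $\mu_\xi$ is locally constant on $L$ for $\xi\in\fk$.

Repeat the construction in (1) for $(g',\omega',\mu')$, with $\Gamma$ the closure of the group generated by $S$ and $\sigma$. Here $\sigma$ acts on $\fg^*$ by $-\vartheta^*$. It changes the signs of both the forms and their primitives, so Moser's construction is still equivariant. Thus $\Psi$ intertwines $\sigma$ with a linear involution, and
$$\Psi^{-1}(L)=\{\zeta\in\fk,\ \nu|_{\fm\cap\fk}=0,\ w\in W_\R\}.$$
For such a point, $\psi(\nu,w)$ lies in $L$, where $\mu'=\mu$. The formula follows as in (1). \hfill$\Box$

\medskip
We record two properties of these charts. For $h\in G$ near the identity, write $(\Exp\zeta)h=s\,\Exp\zeta'$ with $s\in S$ and $\zeta'\in\fm$. Then
\begin{equation}\label{action}
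\Psi(\zeta,\nu,w)h=\Psi(\zeta',\nu s,ws).
\end{equation}
So the infinitesimal stabilizer of $\Psi(\zeta,\nu,w)$ is conjugate by $\Exp\zeta$ to that of $(\nu,w)$ in $\fs$.

Next, let $x=\psi(\nu,w)$ lie in one of the level sets described in the proposition. As orthogonal modules over the stabilizer $\fs_w$, we have $T_xM\cong\fm\oplus\fm\oplus W$ and $\fg^\#_x\cong\fm\oplus\fs/\fs_w$. Hence $W_x$ is isomorphic to the slice at $w$ for the action of $S$ on $W$. In particular,
\begin{equation}\label{regular}
\text{$x$ is regular in $M$ if and only if $w$ is regular in $W$.}
\end{equation}

Fix a central $c_0$, and let $c_t$ $(t\in\R)$ solve $\dot c_t=\lambda c_t-a$. Whenever a time $T$ has been chosen, we write
\begin{equation}\label{tau}
b=a-\lambda c_T,\qquad\tau=\int_t^Te^{\lambda(y-T)}dy,\qquad\text{so that}\quad c_t=c_T+\tau b .
\end{equation}
Note that $\tau/(T-t)\to1$ as $t\to T$. Fix an inner product on $\fp$. Let $\kappa(p)$ be the smallest positive eigenvalue of the quadratic form $\eta\mapsto|Z_\eta(p)|^2$ on $\fp$, or $\infty$ if there is none.

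\begin{theorem}\label{smooth}
Let $\mathcal V$ be the set of $(p,t)$ such that $p\in V_{c_t}$ and $p$ is regular.
\\
$(1)$ $\mathcal V$ is open in $\{(p,t)\mid p\in V_{c_t}\}$ and is a manifold, on which $\dim\fp^\#_p$ is locally constant. For $(p,t)\in\mathcal V$, the space $T_pV_{c_t}$ is the orthogonal complement of $I\fp^\#_p$ in $T_pL$. The map $V_{c_t}\times G\to M$ has constant rank $n$ near $(p,h)$, and its local images, which we call sheets, are Lagrangian.
\\
$(2)$ The mean curvature vector of the sheet at $p$ is $\chi=-Z_\xi(p)$, where $\xi\in\fp$ solves
\begin{equation}\label{chi}
g(Z_\xi(p),Z_\eta(p))=\langle a-\lambda c_t,\eta\rangle\qquad\text{for all }\eta\in\fg .
\end{equation}
The field $\chi+\partial_t$ is tangent to $\mathcal V$. If $(\gamma_p(t),t)$ are its integral curves, then $F_t(p,h)=\gamma_p(t)h$ moves by mean curvature.
\\
$(3)$ For $p$ in a compact subset of $M$, the sheet satisfies $|A|\le C(|\alpha_L|+\kappa^{-1/2})$ at $p$.
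\end{theorem}
{\it Proof.}
(1) Let $(p,T)\in\mathcal V$. Then $\mu_W=0$, and $b$ vanishes on $\fs$ and on $\fk$ by (\ref{trace}) and Lemma \ref{basic} (2). In the chart of Proposition \ref{chart} (2), $V_{c_t}$ is $(\fm\cap\fk)\times\{\tau b|_\fm\}\times W_\R$. These points are regular by (\ref{regular}). Their stabilizers are conjugate to $\fs$ by elements of $\Exp\fk$, which preserve $\fp$. By (\ref{action}), the sheet $N$ is $\fm\times\{\tau b|_\fm\}\times W_\R$. At $p$ we obtain orthogonal decompositions
$$T_pV_{c_T}=\fk^\#_p\oplus W_\R,\qquad T_pL=T_pV_{c_T}\oplus I\fp^\#_p,\qquad T_pN=T_pV_{c_T}\oplus\fp^\#_p,$$
and (1) follows.
\\
(2) Equation (\ref{chi}) is solvable in $\fp$, because $b$ vanishes on $\fs+\fk$ and $\fk^\#_p\perp\fp^\#_p$. By Lemma \ref{basic} (2), $\chi$ is the component of $\cH$ in $I\fg^\#_p$. To find the other component, let $w\in W_\R$. The tensors $\alpha_N$ and $\alpha_L$ agree on $T_pV_{c_T}$. By Lemma \ref{basic} (3), the trace of $\alpha_L(\cdot,\cdot,w)$ over $T_pV_{c_T}$ equals its trace over $T_pL$, which is zero. For $\eta\in\fp$ we have $\alpha_N(\eta^\#,\eta^\#,w)=g(\eta^\#,B_\eta w)=0$. Hence $g(\cH,Iw)=0$ and $\cH=\chi$.

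The manifold $\mathcal V$ has a tangent vector $v+\partial_t$ with $v\in T_pL$. Since $d\mu(\chi)=\dot c_t=d\mu(v)$, the difference $\chi-v$ lies in $T_pV_{c_T}$. So $\chi+\partial_t$ is tangent to $\mathcal V$.
\\
(3) A unit vector of $\fp^\#_p$ has the form $\eta^\#_p$ with $|\eta|\le\kappa^{-1/2}$, and $|\alpha_N(\eta^\#,\cdot,\cdot)|\le|B_\eta|\le C|\eta|$. The remaining components of $\alpha_N$ are components of $\alpha_L$. \hfill$\Box$

\section{Continuation through singularities}
We use the following strong form of Brakke's weak solutions \cite{B}.

\begin{definition}
{\rm A family of Radon measures $\{m_t\}_{t\in\R}$ on $M$ is a} Lagrangian Brakke flow without mass loss {\rm if the following holds.
\\
(i) For almost every $t$, $m_t$ is the weight of an integral $n$-varifold with Lagrangian tangent planes. There is a vector field $\cH$ such that $\int\mathrm{div}\,Y\,dm_t=-\int g(\cH,Y)\,dm_t$ for all compactly supported $C^1$ vector fields $Y$, where the divergence is taken along the tangent planes.
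\\
(ii) $\cH\in L^2_{\rm loc}(dm_t\,dt)$, and for all $t_1<t_2$ and $\varphi\in C^1_c(M)$,}
\begin{equation}\label{brakke}
m_{t_2}(\varphi)-m_{t_1}(\varphi)=\int_{t_1}^{t_2}\!\!\int\big(d\varphi(\cH)-\varphi|\cH|^2\big)\,dm_t\,dt .
\end{equation}
\end{definition}
This property is local in $M\times\R$, as one sees by using a partition of unity and subdividing $[t_1,t_2]$.

\subsection{Closed minimal Lagrangian submanifolds}
Set $N_t=V_{c_t}G$. For $p\in V_{c_T}$, take the chart of Proposition \ref{chart} (2) and define
$$\Lambda_\tau=\big(W_\R\cap\mu_W^{-1}(\tau b|_\fs)\big)S,\qquad N^p_t=\Psi\big(\fm\times\{\tau b|_\fm\}\times\Lambda_\tau\big).$$
By (\ref{trace}), $\{\Lambda_{-t}\}_{t\in\R}$ is the result of applying our construction to $W_\R\subset W$ and the image of $S$ in $U(W)$. It is self-similar, since $\Lambda_{r^2\tau}=r\Lambda_\tau$ for $r>0$.

\begin{theorem}\label{global}
Suppose that the map $L\times G\to M$, $(p,h)\mapsto ph$, is proper. This holds if $L$ is a closed subset and $G$ is compact. Then the following holds for every central $c_0$.
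\\
$(1)$ Let $q\in N_T$. There are finitely many $(p_i,h_i)\in V_{c_T}\times G$ with $p_ih_i=q$, such that $N_t=\bigcup_iN^{p_i}_th_i$ near $(q,T)$. For each $p\in V_{c_T}$ and $t\in\R$, the set $\epsilon^{-1}\exp_p^{-1}(N^p_{T+\epsilon^2t})$ is locally the image of $\fg^\#_p\times\Lambda_{-t}$ under diffeomorphisms which converge smoothly to the identity as $\epsilon\to0$.
\\
$(2)$ The $n$-dimensional Hausdorff measures $m_t$ on $N_t$, $t\in\R$, form a Lagrangian Brakke flow without mass loss.
\\
$(3)$ Suppose that all points of $N_t$ in some neighborhood of $q$ are regular for $t<T$ close to $T$. Then $|A|^2\le C/|T-t|$ near $q$ for these $t$. The same holds for $t>T$.
\end{theorem}
{\it Proof.}
(1) Each point of $N^p_t$ has the form $\psi(\tau b|_\fm,w)s\,\Exp\zeta$ with $\psi(\tau b|_\fm,w)\in V_{c_t}$. So $N^p_t\subset N_t$. Conversely, by (\ref{action}), each $(p,h)\in L\times G$ with $ph=q$ has a neighborhood whose intersection with $V_{c_t}\times G$ is mapped into $N^p_th$. By properness, finitely many of these neighborhoods cover the preimage of a neighborhood of $q$. The last assertion follows from self-similarity, from $\tau=-\epsilon^2t(1+o(1))$, and from the smooth convergence $\epsilon^{-1}\exp_p^{-1}\Psi(\epsilon\,\cdot)\to d\Psi_0$.
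\\
(2) The set $\{(q,t)\mid q\in N_t\}$ is closed. We prove the assertion near each of its points $(q,T)$, by induction on the dimension of the stabilizer of $q$. For each branch, write $W=W^S\oplus W'$, where $W^S$ is the fixed subspace and $W'$ is its orthogonal complement. The number $d=\dim_\CC W'$ depends only on $q$. Let $M'$ be the set of points near $q$ whose stabilizer has the same dimension as that of $q$. By (\ref{action}), it is the submanifold $\fm\times(\fm^*)^S\times W^S$ in the chart of each branch.

First suppose that $d=0$. Each branch is an analytic mean curvature flow by Theorem \ref{smooth}. All branches lie in $M'$, and their velocities are restrictions of a single smooth field along $M'$, defined by (\ref{chi}) with $\xi\in\fg$. Suppose that two branches meet in a set of positive measure at some time. By analyticity they share an open piece at that time. Following integral curves, we see that their tracks in space-time share an open piece. If this happens arbitrarily near $(q,T)$, the tracks have the same germ. So, after we discard repeated branches, $m_t$ is near $(q,T)$ the sum of the area measures of finitely many smooth flows with negligible intersections. This proves the assertion.

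Now suppose that $d\ge1$. Let $\rho$ be the distance to $M'$. By induction the assertion holds where $\rho>0$. We have $\Lambda_\tau=(W_\R\cap W^S)\times\Lambda'_\tau$ with $\Lambda'_\tau\subset W'$. On each branch, $\rho$ is comparable to the norm of the $W'$-component $w'$.

The group $S$ is compact, so $\Lambda'_\tau$ is semialgebraic. On each smooth stratum of its domain, the map $(w,s)\mapsto ws$ parametrizing $\Lambda'_\tau$ pulls $\omega_W$ back to zero. Hence $\dim\Lambda'_\tau\le d$. Almost every affine plane of codimension $d$ therefore meets $\Lambda'_\tau$ in a bounded number of points, and by self-similarity the bound is independent of $\tau$. By Crofton's formula, $\Lambda'_\tau\cap\{|w'|\le\epsilon\}$ has $d$-dimensional measure at most $C\epsilon^d$. Consequently, near $(q,T)$,
\begin{equation}\label{volume}
m_t(\{\rho\le\epsilon\})\le C\epsilon^d,\qquad\int m_t(\{\rho\le\epsilon\})\,dt\le C\epsilon^2 .
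\end{equation}
For $d\ge2$ the second inequality follows from the first. For $d=1$, (\ref{trace}) shows that $b|_\fs$ is the nonzero weight of $W'$. Then $|w'|^2=2\tau$ on $\Lambda'_\tau$, so only times with $|t-T|\le C\epsilon^2$ contribute. By (\ref{volume}), $m_t$ is locally finite and $m_t(M')=0$ for every $t$.

Choose cut-off functions $\beta_\epsilon$ which vanish for $\rho\le\epsilon/2$, equal $1$ for $\rho\ge\epsilon$, and satisfy $|d\beta_\epsilon|\le C/\epsilon$. By (\ref{volume}), $\iint|d\beta_\epsilon|^2dm_t\,dt\le C$. Applying (\ref{brakke}) to $(\varphi\beta_\epsilon)^2$, we get
$$\iint(\varphi\beta_\epsilon)^2|\cH|^2\le2m_{t_1}(\varphi^2)+4\iint|d(\varphi\beta_\epsilon)|^2\le C .$$
So $\cH$ is locally square integrable across $M'$. It follows that
$$\iint|\varphi|\,|d\beta_\epsilon|\,|\cH|\le C\Big(\iint_{0<\rho\le\epsilon}\varphi^2|\cH|^2\Big)^{1/2}\longrightarrow0 .$$
Hence (\ref{brakke}) for $\varphi\beta_\epsilon$ converges to (\ref{brakke}) for $\varphi$. Finally, $\int|d\beta_\epsilon|\,dm_t\to0$ for $t\ne T$. So for almost every $t$, the first variation formula for $\beta_\epsilon Y$ converges to the formula for $Y$.
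\\
(3) We use induction on the dimension of the stabilizer, for all $(M,G,L)$ at once. The case $d=0$ is clear, so let $d\ge1$. By (\ref{regular}) and self-similarity, all points of $\Lambda'_\tau$ are regular for $\tau>0$. Points of the unit sphere of $W'$ have stabilizers of smaller dimension. By induction and compactness of the sphere, $|A|^2\le C/\tau$ on $\Lambda'_\tau\cap\{|w'|=1\}$ for small $\tau>0$. After rescaling, this says that $\Lambda'_1$ has bounded curvature outside a compact set. On a compact set it consists of finitely many smooth sheets, by (1). Thus $|A|^2\le C/\tau$ on all of $\Lambda_\tau$. A fixed chart changes $|A|$ into at most $C(1+|A|)$, so (3) follows from (1). For $t>T$, use $\Lambda'_{-1}$. \hfill$\Box$

\subsection{Special Lagrangian currents}\label{sec-current}
In this subsection $(M,I,\omega,\Omega)$ is Calabi-Yau and $G$ is a torus. A {\it special Lagrangian cycle} is a locally integral current without boundary which is calibrated by $\mathrm{Re}(e^{-\sqrt{-1}\theta_0}\Omega)$ for a constant $\theta_0$ \cite{HL}. It is stationary. By Almgren's theorem \cite{Al}, it is smooth outside a closed set of dimension at most $n-2$. We refer to \cite{F} for slicing, the coarea formula and compactness of integral currents. Consider the following condition on such a cycle $L$.

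\medskip\noindent
$(*)$ At almost every point of $L$, the tangential and normal components of the vectors $\xi^\#$, $\xi\in\fg$, span an isotropic subspace.

\medskip\noindent
This holds if the action is perpendicular to $L$. It also holds under the generalized perpendicularity $\xi^\#\in T^\perp L\oplus TV_c$ of \cite{O1}.

\begin{theorem}\label{current}
Let $L$ be a special Lagrangian cycle satisfying $(*)$, and let $c_0\in\fg^*$. There is a Lagrangian Brakke flow without mass loss $\{m_t\}_{t\in\R}$ with the following properties.
\\
$(1)$ $m_t$ is supported in $(\mathrm{spt}\,L\cap\mu^{-1}(c_t))G$.
\\
$(2)$ Suppose that $L$ is smooth with multiplicity one near $\mu^{-1}(c_t)$, and that $c_t$ is a regular value of $\mu|_L$. Then $m_t$ is the area measure of the immersion $V_{c_t}\times G\to M$.
\end{theorem}
{\it Proof.}
We first treat one circle $S^1=\R/2\pi\mathbb Z$ in $G$, with coordinate $s$ and generator $X=IZ$. For this circle, $\mu$ and $a$ are real valued. For $\varphi\in C^1_c(M)$ put $\bar\varphi(x)=\int_{S^1}\varphi(xs)\,ds$, and define
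\begin{equation}\label{mc}
m^c(\varphi)=\int_{\{\mu<c\}}\big(a\bar\varphi+d\bar\varphi(Z^\top)\big)\,d\|L\| .
\end{equation}
The integrand is $\mathrm{div}_L(\bar\varphi Z)$. For almost every $c$, the slice $V_c$ of $L$ by $\mu$ is an integral cycle. Test the stationarity of $L$ with $\beta(\mu)\bar\varphi Z$, and let $\beta$ tend to the indicator function of $(-\infty,c)$. The coarea formula gives, for almost every $c$,
\begin{equation}\label{slice}
m^c(\varphi)=\int\bar\varphi\,|Z^\top|\,d\|V_c\| .
\end{equation}

We have $X^\perp=IZ^\top$, so $(*)$ shows that $X^\top$ is tangent to $V_c$. Hence the map $V_c\times S^1\to M$ has Jacobian $|Z^\top|$, and $m^c$ is its area measure. Its tangent planes are translates of $TV_c\oplus\R X^\perp$. They are Lagrangian with angle $\theta=as+\theta_0\pm\pi/2$, where the sign is fixed. On each of them
$$(\mathrm{div}\,Y)\,\mathrm{vol}=\mathrm{Re}\big(e^{-\sqrt{-1}\theta}\,d(i(Y)\Omega)\big),$$
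because $\Omega$ is parallel. Stokes' theorem on the cycle $V_c\times S^1$ now gives the first variation formula with $\cH=I\,\mathrm{grad}\,\theta$, which is the translate of $-aZ^\top/|Z^\top|^2$.

For almost every $c$, Almgren's theorem shows that $m^c$ is carried by countably many smooth sheets, on which $\cH$ is the classical mean curvature. Two smooth sheets have the same mean curvature almost everywhere on their intersection. So $\cH$ is well defined on the image.

Suppose that $a\ne0$. On the smooth part of $L$ we have $\Delta_L\mu=a$, so the set $\{Z^\top=0\}$ is $\|L\|$-null. The same is then true of each level set of $\mu$. Thus $m^c$ is continuous in $c$, and is a Radon measure for every $c$. Put $m_t=m^{c_0-ta}$. By (\ref{mc}) and the coarea formula,
$$m_{t_2}(\varphi)-m_{t_1}(\varphi)=-\int_{t_1}^{t_2}\!\!\int\frac{a^2\bar\varphi+a\,d\bar\varphi(Z^\top)}{|Z^\top|}\,d\|V_{c_t}\|\,dt,$$
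and both terms are integrable. In view of (\ref{slice}), this is (\ref{brakke}).

Suppose that $a=0$. For almost every $c$, the image $L_c$ of $V_c\times S^1$ is a special Lagrangian cycle with mass measure $m^c$. It satisfies $(*)$ for the whole of $G$. Indeed, exchanging $Z^\top$ for $X^\perp$ in the tangent plane changes the components of each $\xi^\#$ only by multiples of $X^\perp$. The masses are locally uniformly bounded, by (\ref{mc}). So for each remaining $c$ we can define $L_c$ as a limit of cycles $L_{c_j}$ with $c_j\to c$. The limit is calibrated, and the mass measures converge. By Reshetnyak's theorem \cite[Theorem 2.39]{AFP} the associated varifolds converge. Hence the closed condition $(*)$ passes to $L_c$.

Finally, $a$ is the differential of a character of $G$. So $G$ is a product of circles such that $a$ vanishes on all factors but possibly the last. We apply the construction to the factors in turn. If $a=0$, the result is a static flow. Property (1) is preserved at each step. Each step is local on $G$-invariant open sets, and by continuity in $c$ it agrees with the smooth construction where the cycle is smoothly immersed and $\mu$ is a submersion on it. This gives (2). \hfill$\Box$

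\section{The type I estimate}
We return to an arbitrary adapted minimal Lagrangian submanifold $L$ and an arbitrary $G$. The flow may now converge to points outside $L$, where Proposition \ref{chart} (2) is not available.

\begin{theorem}\label{typeI}
Let $V$ be a compact component of the regular part of $V_{c_0}$. Suppose that the curves $\gamma_p$, $p\in V$, of Theorem \ref{smooth} are defined on $[0,T)$, where $T<\infty$, and stay in a compact subset of $M$. Then the flow $F_t\colon V\times G\to M$ satisfies
$$\sup|A|^2\le\frac{C}{T-t}\qquad\text{for }0\le t<T .$$
\end{theorem}

We use the notation (\ref{tau}). If $b=0$ the flow is static, so we assume $b\ne0$. The set $V(\tau)=\{\gamma_p(t)\mid p\in V\}$ is compact and open in $V_{c_t}$. By Theorem \ref{smooth} (3), the theorem follows from the next two lemmas.

\begin{lemma}\label{orbits}
There is $C$ such that $\kappa\ge\tau/C$ on $V(\tau)$.
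\end{lemma}
{\it Proof.}
Let $x$ be a minimum point of $\kappa$ on $V(\tau)$, and $\eta\in\fp$ a corresponding unit eigenvector. For $x'\in V(\tau)$ near $x$, let $\eta(x')$ be the component of $\eta$ orthogonal to the stabilizer of $x'$ in $\fp$. It depends smoothly on $x'$, and its norm is maximal at $x$. We have $|Z_\eta(x')|^2\ge\kappa(x)|\eta(x')|^2$, with equality at $x$. So $x$ is a critical point of $|Z_\eta|^2$ on $V(\tau)$. The gradient $2B_\eta Z_\eta$ of this function in $M$ is tangent to $L$, by Lemma \ref{basic} (3). By Theorem \ref{smooth} (1),
\begin{equation}\label{critical}
B_\eta Z_\eta=Z_\zeta\quad\text{at $x$, for some }\zeta\in\fp .
\end{equation}

This condition no longer involves $L$. Let $\mathcal Y$ be the set of $(x,\eta,\tau,z)\in M\times\fp\times\R^2$ satisfying (\ref{critical}) and
$$\tau>0,\quad z>0,\quad|\eta|=1,\quad\mu(x)=c_T+\tau b,$$
such that $\eta$ is an eigenvector of the form $\xi\mapsto|Z_\xi(x)|^2$ on $\fp$ with eigenvalue $z\tau$. The set $\mathcal Y$ is semianalytic, since (\ref{critical}) is an equality between the ranks of two analytic matrices.

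If the lemma fails, the closure of $\mathcal Y$ contains a point $(q,\eta_0,0,0)$. By the curve selection lemma \cite{Lo}, there is a real analytic curve $(x,\eta,\tau,z)(y)$ which passes through this point at $y=0$ and lies in $\mathcal Y$ for small $y>0$. Put $k=|Z_\eta(x)|^2=z\tau$ along the curve. Since $\eta$ is a unit eigenvector, its variation does not contribute to the derivative of $k$. So (\ref{critical}) gives
\begin{equation}\label{kprime}
k'=2g(Z_\zeta,x')=2\langle b,\zeta\rangle\tau' .
\end{equation}

Take the chart of Proposition \ref{chart} (1) at $q$. Let $E$ be the vector field generating the dilations which fix the $\fm$-coordinate and send $(\nu,w)$ to $(e^{2r}\nu,e^rw)$. On $\mu^{-1}(c_T+\tau b)$ we have $d\mu(E)=2\tau b$. By (\ref{action}), $E$ commutes with every $\xi^\#$. Hence, at $x$,
$$2\tau\langle b,\zeta\rangle=g(Z_\zeta,E)=\tfrac12E|\eta^\#|^2=g(\nabla_{\eta^\#}E,\eta^\#).$$
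At $q$, the endomorphism $\nabla E$ equals $0$, $2$ and $1$ on $\fg^\#_q$, $I\fg^\#_q$ and $W_q$, respectively. The orbit of $x$ is isotropic, so $\eta^\#_x$ is orthogonal to $I\fm^\#_x$, and this space converges to $I\fg^\#_q$. Therefore $2\tau\langle b,\zeta\rangle\le(1+o(1))k$ as $y\to0$. Since $\tau'>0$ for small $y>0$, (\ref{kprime}) gives
$$k'/k\le(1+o(1))\,\tau'/\tau .$$
So the order of vanishing of $k$ at $y=0$ is at most that of $\tau$. This contradicts $z(0)=0$. \hfill$\Box$

\begin{lemma}\label{curvature}
There is $C$ such that $|\alpha_L|^2\le C/\tau$ on $V(\tau)$.
\end{lemma}
{\it Proof.}
Write $\alpha=\alpha_L$, $\phi=1+|\alpha|^2$ and $r=1/\phi$. Let $D$ be the Levi-Civita connection of $L$.

Firstly, we prove a pointwise inequality on $L$. Fix $\xi\in\fp$ and put $Z=Z_\xi$, $B=B_\xi$. By Lemma \ref{basic}, $Z$ and $BZ$ are tangent to $L$, $DZ=B|_{TL}$, and $|DB|\le C|Z|$. For a function $f$ on $L$ define
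$$\mathcal Pf=Z(Zf)-2(BZ)f .$$
We claim that
\begin{equation}\label{concave}
\mathcal Pr\le C\big(|B||Z|\,r^{3/2}+|Z|^2r\big),
\end{equation}
where $C$ depends only on $n$ and on bounds for the curvature $R$ of $M$ and for $\nabla R$.

Write $B\alpha=\alpha(B\cdot,\cdot,\cdot)$. Differentiating $\alpha(Z,\cdot,\cdot)=0$ gives
\begin{equation}\label{d1}
(D_u\alpha)(Z,v,w)=-\alpha(Bu,v,w).
\end{equation}
By the Codazzi equation,
\begin{equation}\label{d2}
D_Z\alpha=-B\alpha+Q,\qquad Q(u,v,w)=g(R(Z,u)v,Iw).
\end{equation}
We have $|Q|\le C|Z|$ and $|DQ|\le C(|B|+|Z|\phi^{1/2})$. Put $\delta=|B||Z|+|Z|^2\phi^{1/2}$. Differentiating (\ref{d2}) along $Z$ gives
\begin{equation}\label{d3}
D_Z(D_Z\alpha)=B^2\alpha+O(\delta).
\end{equation}
Next, evaluate (\ref{d2}) on $(u,Z,w)$ and compare with (\ref{d1}). The result is $\alpha(BZ,u,w)=-Q(u,Z,w)$. We differentiate this identity, use $D_v(BZ)=B^2v+(D_vB)Z$, and apply the Codazzi equation again. This gives
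\begin{equation}\label{d4}
D_{BZ}\alpha=-B^2\alpha+O(\delta).
\end{equation}
Since $B$ is symmetric, (\ref{d2}), (\ref{d3}) and (\ref{d4}) imply
$$\mathcal P\phi=2|D_Z\alpha|^2+6|B\alpha|^2+O(\delta\phi^{1/2})=8|D_Z\alpha|^2+O(\delta\phi^{1/2}).$$
On the other hand, $(Z\phi)^2\le4\phi|D_Z\alpha|^2$. Therefore
$$\mathcal Pr=\frac{2(Z\phi)^2}{\phi^3}-\frac{\mathcal P\phi}{\phi^2}\le C\delta\phi^{-3/2},$$
which is (\ref{concave}).

Secondly, we relate $\mathcal P$ to the flow. Parametrize a curve $\gamma_p$ as $x(\tau)$, and let primes denote derivatives in $\tau$. By (\ref{chi}), $x'=Z_{\xi(\tau)}(x)$, where $\xi(\tau)\in\fp$ is orthogonal to the stabilizer in $\fp$ and satisfies $g(Z_{\xi(\tau)},Z_\eta)=\langle b,\eta\rangle$ at $x(\tau)$ for all $\eta$. By Lemma \ref{orbits}, at $x(\tau)$ we have
\begin{equation}\label{bounds}
|B_{\xi(\tau)}|\le C|\xi(\tau)|\le C/\tau,\qquad|Z_{\xi(\tau)}|^2=\langle b,\xi(\tau)\rangle\le C/\tau .
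\end{equation}
Fix $\tau$, and define $Z$, $B$ and $\mathcal P$ using the constant element $\xi=\xi(\tau)$. For every function $f$ on $L$,
\begin{equation}\label{second}
(f\circ x)''=\mathcal Pf+Uf,\qquad\text{where }U=2BZ+Z_{\xi'(\tau)}\in T_xL .
\end{equation}
For $\eta\in\fg$ we compute at $x$
$$\mathcal P\mu_\eta=g(Z,B_\eta Z-BZ_\eta)=g(Z,[Z,Z_\eta])=-d\mu_\xi([\xi^\#,\eta^\#])=0,$$
because $\mu$ is constant on the orbit of $x$. Since $\mu\circ x=c_T+\tau b$ is linear in $\tau$, (\ref{second}) gives $d\mu(U)=0$. Thus $U$ is tangent to $V(\tau)$. At a minimum point of $r$ on $V(\tau)$ we therefore have $Ur=0$, and (\ref{concave}), (\ref{bounds}) and (\ref{second}) give
\begin{equation}\label{ode}
(r\circ x)''\le C_1\big((r/\tau)^{3/2}+r/\tau\big).
\end{equation}

Thirdly, we apply the maximum principle. Choose $\tau_0\le1$ in the range of $\tau$ with $\frac34\tau_0^{-1/2}>4C_1$. Then choose $0<\epsilon\le\frac12$ so that
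$$f=r-\epsilon(\tau+\tau^{3/2})$$
is positive on $V(\tau_0)$. Regard $f$ as a function on $V\times(0,\tau_0]$, and suppose that it is negative somewhere. Since $V$ is compact and $f>-2\epsilon\tau$, it attains a negative minimum at a point with $0<\tau<\tau_0$. At this point $r$ is minimal on $V(\tau)$, $r<2\epsilon\tau$, and $(r\circ x)''\ge\frac34\epsilon\tau^{-1/2}$. But (\ref{ode}) gives $(r\circ x)''\le4C_1\epsilon$, a contradiction. Hence $r\ge\epsilon\tau$ for $\tau\le\tau_0$. This proves the lemma and Theorem \ref{typeI}. \hfill$\Box$

\section{Examples}
\subsection{Fixed point sets of involutions}
Let $G$ be compact, and let $\sigma$ be an anti-holomorphic isometric involution of $M$ which normalizes the action. Its fixed point set, if not empty, is a closed totally geodesic Lagrangian submanifold. It is adapted, with $\fk$ and $\fp$ the eigenspaces of $\sigma$ on $\fg$. So Theorem \ref{global} applies. This covers, for instance, $\R P^n\subset\CC P^n$ with any closed connected subgroup of $PU(n+1)$ stable under complex conjugation.

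It also covers the ALE spaces of type $A_n$ with the involution and the two-torus of \cite[Section 5]{K}, for every circle in that torus. This proves the statements on Brakke flows indicated there, and gives the type I bound on a fixed neighborhood of each singular point. Circles which fix a complex curve are excluded in \cite{K} but allowed here. On such a curve $d=1$, and the blow-up limit is the shrinking cylinder $S^1\times\R$.

\subsection{A non-abelian change of topology}
Let $k\le m<l$, and let $G=U(k)$ act on $M=\CC^{l\times k}\oplus\CC^{k\times m}$ by $(z,w)h=(zh,h^{-1}w)$. For a Hermitian matrix $P$ we have
$$\langle\mu(z,w),\sqrt{-1}P\rangle=\tfrac12\mathrm{tr}\,P(z^*z-ww^*),\qquad\langle a,\sqrt{-1}P\rangle=(l-m)\,\mathrm{tr}P .$$
Let $L$ be the set of pairs of real matrices, and let $c_0=0$. Then
$$N_t=\{(xh,h^{-1}y)\mid h\in U(k),\ x,y\text{ real},\ x^Tx-yy^T=-2(l-m)t\,1_k\}$$
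is a Brakke flow without mass loss. The matrix $x$ has rank $k$ for $t<0$, and $y$ has rank $k$ for $t>0$. So for $t<0$, $N_t$ is an embedded self-shrinker, and $N_t/G$ is the sum of $m$ copies of the tautological bundle over $\mathrm{Gr}_k(\R^l)$. For $t>0$ it is an embedded self-expander, with $l$ and $m$ interchanged. The case $k=1$ belongs to the family of \cite{LW2}. For $k\ge2$, every point of $N_0$ with $\mathrm{rank}\,x<k$ is non-regular by (\ref{trace}), so the non-regular points are not isolated.

\subsection{Sharpness}
Let $\Gamma\subset\CC^3\setminus\{0\}$ be the special Lagrangian cone over a torus found by Harvey and Lawson \cite{HL}. With $L=\Gamma$ and the circle of scalar matrices, we obtain a compact self-shrinking flow. So the rate in Theorem \ref{typeI} is attained, and $L$ need not extend smoothly to the limit point.

Next let $L=\R_{>0}\times\Gamma\subset\CC^4$, and let the circle act with weights $(1,k,k,k)$, where $k\ge2$. The curves $\gamma_p$ have the form $(\rho x_0,\rho^ky_0)$, with $\rho$ comparable to $\sqrt{T-t}$. Along them, $|A|\ge|\alpha_L|$ is at least a positive multiple of $(T-t)^{-k/2}$. The curves stay in a compact subset of $\CC^4$, but $V$ is not compact. So compactness of $V$ cannot be dropped from Theorem \ref{typeI}.

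Finally, let $L=\{x_1>0\}\subset\R^2\subset\CC^2$, with weights $(2,-1)$ and $c_0=0$. Then $V_{c_t}=\{x_1^2-x_2^2/2=-t,\ x_1>0\}$. For $t<0$, $N_t$ is a complete self-shrinker. For $t>0$, its closure is a surface with boundary $\{z_1=0,\ |z_2|^2=2t\}$, so the family is not a Brakke flow. Thus we cannot drop the closedness of $L$ in Theorem \ref{global}, or the absence of boundary in Theorem \ref{current}.

\end{document}
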